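\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcounter{results}
\newtheorem{thm}[results]{Theorem}
\newtheorem{lem}[results]{Lemma}
\newtheorem{prop}[results]{Proposition}
\newtheorem{conj}[results]{Conjecture}

\title{The chromatic number of the square of subcubic graphs\\ beyond planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen and, independently, Hartke, Jahanbekam, and Thomas showed that seven colors suffice for the square of a subcubic planar graph.
We weaken the planarity hypothesis in two ways.
It is enough to exclude a $K_5$ minor together with four nonplanar subgraphs, each of which forces an eighth color.
Moreover, the minor need only be excluded from the part of the graph generated by its short cycles.
We also show that the four subgraphs are not the only obstructions in general, by constructing two cubic graphs whose squares have clique number $7$ and chromatic number $8$.
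\bigskip

\noindent \emph{Mathematics Subject Classification}: Primary 05C15; Secondary 05C83, 05C10.

\noindent \emph{Keywords}: coloring, square, subcubic, graph minor, precoloring extension.
\end{abstract}

\section{Introduction}

The \emph{square} $G^2$ of a graph $G$ is obtained by joining every two vertices at distance $2$ in $G$.
A graph is \emph{subcubic} if no vertex has more than three neighbors.
The following theorem settles the first case of a 1977 conjecture of Wegner~\cite{Wegner}.

\begin{thm}[Thomassen~\cite{Thomassen}; Hartke, Jahanbekam, and Thomas~\cite{HJT}]\label{planar}
Every subcubic planar graph $G$ satisfies $\chi(G^2)\le 7$.
\end{thm}

The number $7$ cannot be lowered, so we ask how much of the planarity is needed.
Four small graphs must certainly be excluded.
\begin{itemize}
\item The Wagner graph $V_8$ has vertex set $\mathbb Z_8$, \emph{rim edges} $\{i,i+1\}$, and \emph{spokes} $\{i,i+4\}$.
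\item The graph $V_8'$ arises from $V_8$ by subdividing the spoke $\{0,4\}$ once.
\item The graph $V_8''$ arises from $V_8'$ by subdividing the spoke $\{2,6\}$ once. Joining its two vertices of degree $2$ gives the Petersen graph.
\item The graph $X_8$ consists of a triangle $t_1t_2t_3$ and five more vertices $s_1,s_2,s_3,u,w$, where $s_i$ is adjacent to $t_i$, $u$, and $w$. It is $K_{3,3}$ with one vertex replaced by a triangle.
\end{itemize}
We call these graphs the \emph{basic obstructions}.
They are nonplanar, they have no $K_5$ minor, and each has $K_8$ in its square.

The \emph{core} of $G$ is the subgraph induced by the smallest set $W$ of vertices such that
\begin{enumerate}[(C1)]
\item $W$ contains the vertices of every cycle of length at most $1000$, and
\item $W$ contains the vertices of every path of length at most $1000$ with both ends in $W$.
\end{enumerate}
Both conditions are preserved by intersection, so the core is well defined.
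Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a subcubic graph whose core has no $K_5$ minor.
Then $\chi(G^2)\le 7$ if and only if $G$ contains none of $V_8$, $V_8'$, $V_8''$, and $X_8$ as a subgraph.
\end{thm}

Theorem~\ref{main} contains Theorem~\ref{planar}, and it decides $7$-colorability of the square for all subcubic graphs with no $K_5$ minor.
It also applies to graphs of arbitrarily large genus, since seven colors suffice whenever the core is planar.
For instance, if any two cycles of length at most $1500$ are at distance more than $1000$, then the core is a disjoint union of cycles.

One would like to remove the hypothesis on the core and conclude that $\chi(G^2)\le\max\{7,\omega(G^2)\}$ for every subcubic graph.
This statement is false.

\begin{prop}\label{examples}
There are $3$-connected cubic graphs $Y_{16}$ and $Y_{18}$, on $16$ and $18$ vertices, whose squares have clique number $7$ and are not $7$-colorable.
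\end{prop}

We do not determine all the obstructions for general subcubic graphs; that problem remains open.

The closest earlier work is that of Cranston and Kim~\cite{CK}, who proved $\chi_\ell(G^2)\le 8$ for every connected subcubic graph other than the Petersen graph.
Here $\chi_\ell$ denotes the list chromatic number.
They gave $V_8$, $X_8$, and $V_8''$ as sharpness examples.
They also proved $\chi_\ell(G^2)\le 7$ for subcubic planar graphs of girth at least $7$.
Kim and Lian~\cite{KL} lowered the girth to $6$, Jin, Kang, and Kim~\cite{JKK} required only the absence of $4$-cycles and $5$-cycles, and Kim, Lian, Nakamoto, and Ozeki~\cite{KLNO} required only the absence of $5$-cycles.
All of these results with seven colors assume planarity.
Cranston's survey~\cite{Cranston} describes many related problems.

Our proof uses Theorem~\ref{planar} as a black box and involves no further computation.
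It has two parts, each somewhat stronger than Theorem~\ref{main} requires.
A cubic graph is \emph{cyclically $4$-edge-connected} if it is $3$-connected and every edge cut of size $3$ has a single vertex on one side.
Let $\mathcal C$ be the class of subcubic graphs that contain no subdivision of a nonplanar cyclically $4$-edge-connected cubic graph with ten or more vertices.

\begin{thm}\label{class}
If $G\in\mathcal C$ and $G$ contains no basic obstruction, then $\chi(G^2)\le 7$.
\end{thm}

\begin{thm}\label{extend}
Let $G$ be a subcubic graph, let $W\subseteq V(G)$, and let $R=G-W$.
Suppose that $R$ has no cycle of length less than $900$, that the edges between $W$ and $R$ form a matching, and that the ends of these edges in $R$ are pairwise at distance at least $900$ in $R$.
Then every $7$-coloring of $G[W]^2$ extends to a $7$-coloring of $G^2$.
\end{thm}

Section~\ref{sec:obstructions} studies the obstructions and proves Proposition~\ref{examples}.
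Section~\ref{sec:minimal} proves Theorem~\ref{class}.
Permuting colors across edge cuts of size at most $2$ already appears in~\cite{HJT}; the new step is the treatment of cuts of size $3$.
Section~\ref{sec:core} proves Theorem~\ref{extend} and deduces Theorem~\ref{main}.
There we group the colors in pairs and use the remaining color to break long cycles, in the spirit of Kostochka's work on graphs of large girth~\cite{Kostochka}.
We also use a pattern of period three along a $2$-factor, a device familiar from domination in cubic graphs (see for example~\cite{KSV}).
Open problems appear in Section~\ref{sec:future}.

Graphs are finite and simple unless stated otherwise.
A \emph{good coloring} of $G$ is a proper coloring of $G^2$ with colors from $\{0,1,\dots,6\}$.
In a subcubic graph, a vertex of degree at most $2$ has at most six neighbors in the square, so it can always be colored last.

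\section{Obstructions}\label{sec:obstructions}

\begin{lem}\label{subdivision}
Let $G$ be a subdivision of $V_8$ or $X_8$, possibly with no edge subdivided.
If $G$ is a basic obstruction, then its eight vertices of degree $3$ form a clique in $G^2$.
Otherwise $G$ has a good coloring.
\end{lem}

\begin{proof}
The graph $X_8$ has diameter $2$.
In $V_8$, $V_8'$, and $V_8''$, the vertex $i$ is within distance $2$ of $i\pm1$, $i\pm2$, and $i+4$.
Also $V_8$ has two paths of length $2$ from $i$ to $i+3$, one using the spoke at $i$ and the other using the spoke at $i+3$.
Since $i$ and $i+3$ have different parities, one of these spokes is not subdivided.
This proves the first assertion.

For the second, it suffices to find two vertices of degree $3$ at distance at least $3$.
We then give these two the same color, give the other six distinct colors, and color the vertices of degree $2$ last.
By symmetry, one of the following cases occurs.
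\begin{itemize}
\item The edge $t_1t_2$ of $X_8$ is subdivided. Take $t_1$ and $s_2$.
\item The edge $t_1s_1$ or $s_1u$ of $X_8$ is subdivided. Take $t_1$ and $u$.
\item The rim edge $\{0,1\}$ of $V_8$ is subdivided. Take $7$ and $1$.
\item The spoke $\{0,4\}$ is subdivided at least twice. Take $0$ and $4$.
\item The spokes $\{0,4\}$ and $\{3,7\}$ are both subdivided. Take $0$ and $3$.
\end{itemize}
In each case, every path of length at most $2$ between the chosen vertices in the original graph now has length at least $3$.
\end{proof}

\begin{lem}\label{whole}
If a $2$-connected graph $H\in\mathcal C$ contains a basic obstruction $O$, then $H=O$.
\end{lem}

\begin{proof}
Otherwise $H$ has a path that joins two vertices of $O$ and has no edge or internal vertex in $O$.
Its ends have degree $2$ in $O$, so $O=V_8''$.
Then $H$ contains a subdivision of the Petersen graph, contrary to $H\in\mathcal C$.
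\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
Let $A$ be the Petersen graph with one vertex deleted.
Let $B$ be either a second copy of $A$ or the graph $X_8-u$.
Each of $A$ and $B$ has exactly three vertices of degree $2$, which we call \emph{terminals}, and they are pairwise nonadjacent.
Join the terminals of $A$ to those of $B$ by a matching, and call the result $Y$.
It has $18$ or $16$ vertices, and it is $3$-connected because the Petersen graph and $X_8$ are.

In $A$, the terminals are pairwise at distance $3$, and all other pairs of vertices are at distance at most $2$.
Hence $\omega(A^2)=7$, and every good coloring of $A$ gives the three terminals one common color.
The graph $X_8-u$ has seven vertices and diameter $2$.
So for both choices of $B$ we have $\omega(B^2)=7$, and every vertex of $B$ is a terminal or is adjacent to one.

In $Y$, therefore, every vertex of $B$ is within distance $2$ of a terminal of $A$.
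A good coloring of $Y$ would use all seven colors on $B$, leaving no common color for the terminals of $A$.
Thus $\chi(Y^2)>7$.
Finally, each vertex of $Y$ is within distance $2$ of at most three vertices on the other side.
A clique of $Y^2$ that meets both sides thus has at most six vertices, and $\omega(Y^2)=7$.
\end{proof}

\section{Minimal counterexamples and small edge cuts}\label{sec:minimal}

A \emph{matching cut} of a subcubic graph $G$ is a partition of $V(G)$ into nonempty sets $A$ and $B$ such that the edges between them form a matching.
Write these edges as $x_1y_1,\dots,x_ky_k$, with $x_i\in A$ and $y_i\in B$.
Let $\alpha$ and $\beta$ be good colorings of $G[A]$ and $G[B]$.
Let $L(x_i)$ be the set of colors that $\alpha$ uses neither on $x_i$ nor on its neighbors in $A$, and define $L(y_i)$ from $\beta$ in the same way.
Each of these sets has at least four elements.
A path of length at most $2$ uses at most one edge of the cut, so $\alpha\cup\beta$ is a good coloring of $G$ exactly when
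\begin{equation}\label{fit}
\beta(y_i)\in L(x_i)\quad\text{and}\quad \alpha(x_i)\in L(y_i)\qquad\text{for } 1\le i\le k.
\end{equation}
We say that $\alpha$ and $\beta$ \emph{fit} if \eqref{fit} holds after the colors of one of them are permuted.
It does not matter which one is permuted.

Suppose that $k=3$ and that $\alpha(x_1),\alpha(x_2),\alpha(x_3)$ are distinct.
Then each set
\[
K_i=L(x_i)\setminus\{\alpha(x_1),\alpha(x_2),\alpha(x_3)\}
\]
has at least two elements.
Call $\alpha$ \emph{loose} if $K_1,K_2,K_3$ have distinct representatives, and \emph{tight} otherwise.
If $\alpha$ is tight, then by Hall's theorem the sets $K_i$ all equal one set $K$ of size $2$, and so
\begin{equation}\label{tight}
L(x_i)=K\cup\{\alpha(x_j): j\ne i\}\qquad\text{for } 1\le i\le 3.
\end{equation}
The same terms apply to $\beta$ when it gives $y_1,y_2,y_3$ distinct colors.

\begin{lem}\label{glue}
The colorings $\alpha$ and $\beta$ fit in each of the following cases:
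\begin{enumerate}[(a)]
\item $k\le 2$;
\item $k=3$, and both colorings are loose;
\item $k=3$, the coloring $\alpha$ is tight, and either $\beta(y_1)=\beta(y_2)$ or $\beta(y_2)\in L(y_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) and (b) we choose $a_i\in L(x_i)$ and $b_i\in L(y_i)$ so that the sequences
\[
(\alpha(x_1),\dots,\alpha(x_k),a_1,\dots,a_k)\quad\text{and}\quad(b_1,\dots,b_k,\beta(y_1),\dots,\beta(y_k))
\]
have their equal entries in the same positions.
Some permutation of the colors then carries the second sequence to the first, and applying it to $\beta$ yields \eqref{fit}.

When $k\le1$, any choice works.
Let $k=2$.
If $\beta(y_1)\ne\beta(y_2)$, choose distinct $a_1,a_2$ outside $\{\alpha(x_1),\alpha(x_2)\}$.
If $\beta(y_1)=\beta(y_2)$, choose $a_1=a_2$ in $L(x_1)\cap L(x_2)$.
This intersection is nonempty because $4+4>7$, and it contains neither $\alpha(x_1)$ nor $\alpha(x_2)$.
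Choose $b_1,b_2$ symmetrically.
In case (b), both sequences can be made to have six distinct entries.

For (c), choose distinct colors $c_i\in L(y_i)$, taking $c_1=\beta(y_2)$ if $\beta(y_2)\in L(y_1)$.
Under either hypothesis, at most two of the colors on $y_1,y_2,y_3$ lie outside $\{c_1,c_2,c_3\}$.
Permute the colors of $\alpha$ so that $\alpha(x_i)=c_i$ for each $i$ and so that $K$ contains these remaining colors.
Since $\beta(y_i)\ne c_i$, equation \eqref{tight} gives $\beta(y_i)\in L(x_i)$.
Hence \eqref{fit} holds.
\end{proof}

For the rest of this section, a \emph{minimal counterexample} is a counterexample to Theorem~\ref{class} with as few vertices as possible.
Note that if a graph in $\mathcal C$ contains a subdivision of $H$, then $H\in\mathcal C$.

\begin{lem}\label{cubic}
A minimal counterexample $G$ is cubic and $3$-connected.
\end{lem}

\begin{proof}
Every proper induced subgraph of $G$ has a good coloring.
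By Lemma~\ref{glue}(a), there is no matching cut with at most two edges.
In particular $G$ is connected and has no cut edge.
As $G$ is subcubic with at least eight vertices, it is $2$-connected.

Suppose that $v$ has degree $2$, with neighbors $a$ and $b$.
If $a$ and $b$ are adjacent, then a good coloring of $G-v$ extends to $v$.
So they are nonadjacent, and $G'=G-v+ab$ is a $2$-connected member of $\mathcal C$.
A good coloring of $G'$ is a proper coloring of $G^2-v$ and would extend to $v$.
Hence $G'$ contains a basic obstruction, and by Lemma~\ref{whole} it is one.
Now $G$ is a subdivision of $V_8$ or $X_8$ that is not a basic obstruction, and Lemma~\ref{subdivision} gives a contradiction.

Thus $G$ is cubic.
In a $2$-edge-connected cubic graph, every edge cut of size $2$ is a matching.
So $G$ is $3$-edge-connected, which for cubic graphs is the same as $3$-connected.
\end{proof}

\begin{lem}\label{threecut}
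In a minimal counterexample $G$, every edge cut of size $3$ has a single vertex or a triangle on one side.
\end{lem}

\begin{proof}
Suppose that a cut with sides $A$ and $B$ violates this.
Since $G$ is cubic and $3$-edge-connected, the cut is a matching $x_1y_1,x_2y_2,x_3y_3$, and both $G[A]$ and $G[B]$ are connected.

Let $G/B$ be obtained by contracting $B$ to one vertex.
It is a smaller $3$-connected cubic graph, and $G$ contains a subdivision of it, so $G/B\in\mathcal C$.
If $G/B$ has a good coloring, then its restriction to $A$ gives $x_1,x_2,x_3$ distinct colors.
Otherwise, minimality and Lemma~\ref{whole} show that $G/B$ is $V_8$ or $X_8$.
Then $|A|=7$, and we can give all vertices of $A$ distinct colors.
In both cases $G[A]$ has a good coloring $\alpha$ that is loose or tight.
The same holds for $G[B]$.
By Lemma~\ref{glue}(b) the two colorings are not both loose, so we may assume that $\alpha$ is tight.

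Since $G[B]$ is connected and is not a triangle, we may assume that $y_1$ and $y_2$ are nonadjacent.
Let $B'=G[B]+y_1y_2$.
A path through $A$ shows that $G$ contains a subdivision of $B'$, so $B'\in\mathcal C$.
The graph $B'$ arises from the $3$-connected graph $G/A$ by deleting one edge and suppressing one of its ends, so it is $2$-connected.
Its only vertex of degree $2$ is $y_3$.
By minimality and Lemma~\ref{whole}, either $B'$ has a good coloring or $B'$ is isomorphic to $V_8'$.

In the first case, let $\beta$ be a good coloring of $B'$.
In $B'$, the vertex $y_2$ is within distance $2$ of $y_1$ and of both neighbors of $y_1$ in $G[B]$, and it is none of these three vertices.
So $\beta$, viewed as a good coloring of $G[B]$, satisfies $\beta(y_2)\in L(y_1)$.

In the second case, $y_1$ and $y_2$ are at distance at least $3$ in $G[B]$, because $V_8'$ has no triangle.
Give them the same color, give the other six vertices of $B\setminus\{y_3\}$ the other six colors, and color $y_3$ last.
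This is a good coloring $\beta$ of $G[B]$ with $\beta(y_1)=\beta(y_2)$.

In both cases Lemma~\ref{glue}(c) produces a good coloring of $G$, a contradiction.
\end{proof}

To finish we use the following theorem of Borodin~\cite{Borodin} and Erd\H{o}s, Rubin, and Taylor~\cite{ERT}.
Let $J$ be a connected graph in which each vertex has a list of size at least its degree.
Then $J$ is colorable from the lists if some list is larger than the degree of its vertex, or if some block of $J$ is neither complete nor an odd cycle.
The latter holds whenever $J$ has a $4$-cycle whose vertices do not form a clique.

\begin{proof}[Proof of Theorem~\ref{class}]
Let $G$ be a minimal counterexample.
It is nonplanar by Theorem~\ref{planar}, and its triangles are disjoint by Lemma~\ref{cubic}.
Contract every triangle of $G$ to a vertex, and call the result $H$.
Replacing a vertex of degree $3$ by a triangle preserves planarity, so $H$ is nonplanar.
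It is also cubic and $3$-edge-connected, and hence simple.
By Lemma~\ref{threecut}, it is cyclically $4$-edge-connected, and therefore triangle-free.
Since $G\in\mathcal C$ contains a subdivision of $H$, the graph $H$ has at most eight vertices.
The triangle-free cubic graphs of this size are $K_{3,3}$, the cube, and $V_8$.
Thus $H$ is $K_{3,3}$ or $V_8$.

Let $T$ be the set of vertices of $G$ that lie in triangles, and let $U=V(G)\setminus T$.
The set $T$ is nonempty, since $K_{3,3}$ has only six vertices and $G\ne V_8$.
So $|U|\le7$, and we may give the vertices of $U$ distinct colors.
Each vertex of $T$ has degree at most $7$ in $G^2$.
Hence, after any proper coloring of $G^2[U]$, its list of available colors is at least as large as its degree in $J=G^2[T]$.
The graph $J$ is connected because $H$ has diameter $2$.
We show that the coloring can be completed in each of three cases.

\medskip\noindent\emph{Two triangles are joined by an edge.}
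Let $abc$ and $a'b'c'$ be the triangles, with $aa'\in E(G)$.
Then $b,a,b',a'$ is a $4$-cycle in $J$.
Since $H$ is simple and triangle-free, $b$ and $b'$ are nonadjacent in $J$.

\medskip\noindent\emph{No two triangles are joined by an edge, and $H=K_{3,3}$.}
All triangles correspond to vertices in the same part of $H$.
There are at least two of them, because $G\ne X_8$.
Label two as $a_1a_2a_3$ and $b_1b_2b_3$, where $a_i$ and $b_i$ have a common neighbor.
Then $a_1,a_2,b_2,b_1$ is an induced $4$-cycle in $J$.

\medskip\noindent\emph{No two triangles are joined by an edge, and $H=V_8$.}
We may assume that the vertex $0$ of $H$ comes from a triangle, so that $1$ and $7$ belong to $U$.
Their only common neighbor in $H$ is $0$, so they are at distance at least $3$ in $G$.
Modify the coloring of $U$ by giving $7$ the color of $1$.
Each vertex of the triangle at $0$ is within distance $2$ of both, so its list is now larger than its degree in $J$.

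\medskip
In every case $G$ has a good coloring, and this contradiction proves the theorem.
\end{proof}

\section{Extending colorings from the core}\label{sec:core}

We apply the following theorem twice.

\begin{thm}[Haxell~\cite{Haxell}]\label{haxell}
Let $V_1,\dots,V_m$ be disjoint sets of vertices in a graph with maximum degree at most $d$, where $d\ge1$.
If every $V_i$ has at least $2d$ elements, then some independent set contains one vertex from each $V_i$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{extend}]
We use induction on $|V(G)|$.
Fix a good coloring of $G[W]$.
Suppose that exactly one edge of $G$ leaves some set $D\subseteq V(R)$.
By induction the coloring extends to $G-D$.
By induction applied with no precolored vertices, $G[D]$ has a good coloring.
Lemma~\ref{glue}(a) lets us combine the two by permuting only the colors on $D$.
We may therefore assume that no such set $D$ exists.

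Below, distances are measured in $R$ unless we say otherwise.
A vertex of $R$ with a neighbor in $W$ is a \emph{site}.
The sites and their neighbors in $R$ are \emph{fixed} vertices.

\medskip\noindent\emph{A matching.}
Let $U$ be the set of vertices of $R$ that have degree $3$ in $G$.
We claim that some matching of $G$ covers $U$.
Form $G^+$ by making $V(G)\setminus U$ a clique, adding one new vertex to this clique if $|V(G)|$ is odd.
It suffices to show that $G^+$ has a perfect matching.
If it does not, then by Tutte's theorem and parity there is a set $S$ such that $G^+-S$ has at least $|S|+2$ odd components.
All but at most one of these lie inside $U$.
An odd number of edges of $G$ leave each such component, so by our assumption at least three do.
Then $S$ is incident with more than $3|S|$ edges of $G$, which is impossible.

Let $M$ consist of the edges of this matching that lie in $R$, and let $F=R-M$.
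Every vertex of degree $3$ in $R$ is covered by $M$, so $F$ is a disjoint union of paths and cycles.

\medskip\noindent\emph{Symbols at the fixed vertices.}
We call the four sets $\{0\}$, $\{1,2\}$, $\{3,4\}$, and $\{5,6\}$ \emph{symbols}, and we call the first one \emph{zero}.
Each vertex of $W$ has the symbol that contains its color.
We will assign a symbol to every vertex of $R$ and later choose its color from that symbol.

Let $p$ be a site, and let $q$ be its neighbor in $W$.
Give $p$ a symbol that appears neither on $q$ nor on the at most two neighbors of $q$ in $W$.
Give the at most two neighbors of $p$ in $R$ distinct symbols, both different from those of $p$ and $q$.
Only fixed vertices of $R$ are within distance $2$ of $W$ in $G$, and the sites are far apart.
Hence, however we continue,
\begin{enumerate}[(S1)]
\item a vertex of $R$ and a vertex of $W$ at distance at most $2$ in $G$ have different symbols.
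\end{enumerate}

\medskip\noindent\emph{Symbols along $F$.}
A \emph{segment} is a component of the graph obtained from $F$ by deleting the fixed vertices.
By the hypotheses on cycles and sites, a segment has at least $897$ vertices if it is a cycle, or if $F$ continues from it to a fixed vertex at both ends.
In each segment with at least $800$ vertices, choose two disjoint paths with $400$ vertices each, and call them \emph{windows}.

At most $15$ vertices of a window are within distance $7$ of a site.
Indeed, any two such vertices are close to the same site, so they are at distance at most $14$.
Since $R$ has girth at least $900$, they are also at distance at most $14$ along the window.
Each window thus has at least $385$ other vertices.
Every vertex of $R$ is within distance $6$ of at most $3(2^6-1)=189$ others, and $385\ge 2\cdot189$.
By Theorem~\ref{haxell}, there is a set $Z$ with one vertex from each window such that the vertices of $Z$ are at distance at least $7$ from one another and at least $8$ from every site.
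Give the vertices of $Z$ the symbol zero.

Each component of $F-Z$ is a path.
Its fixed vertices, if any, are consecutive, belong to one site, and have distinct symbols.
Working outward from them, or from one end if there are none, give each remaining vertex a nonzero symbol that differs from the symbols already present within two steps along the path.

For each segment with windows, choose a component of $F-Z$ that lies in the segment between its two vertices of $Z$.
This path has no fixed vertex, so we may permute the three nonzero symbols on it.
At each of its ends we require the symbol to differ from the symbol on the other side of the adjacent vertex of $Z$, if there is a vertex there.
Each requirement excludes at most two of the six permutations, so both can be met.
Every vertex of $Z$ is adjacent in $F$ to exactly one chosen path, so these choices do not interfere with one another.
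We now have:
\begin{enumerate}[(S1)]
\setcounter{enumi}{1}
\item vertices at distance $1$ or $2$ in $F$ have different symbols;
\item vertices of $R$ with symbol zero are pairwise at distance at least $3$.
\end{enumerate}

\medskip\noindent\emph{The remaining conflicts.}
Let $\Gamma$ be the subgraph of $R^2$ formed by the edges whose ends have the same nonzero symbol.
By (S2), a path of length at most $2$ in $R$ between the ends of such an edge uses an edge of $M$.
So we may name the ends $u$ and $v$ in such a way that $uu'\in M$ and $v$ is either $u'$ or a neighbor of $u'$ in $F$.
Orient the edge from $u$ to $v$; an edge of $M$ is oriented both ways.
By (S2), the vertex $u'$ and its neighbors in $F$ have distinct symbols.
Thus every vertex has at most one out-neighbor.

On a cycle of $\Gamma$, which has as many edges as vertices, each vertex is therefore the tail of exactly one edge, and no edge is oriented both ways.
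It follows that the cycles of $\Gamma$ are directed, are pairwise disjoint, and contain no edge of $M$.
Such a cycle $u_1u_2\cdots u_k$ gives a closed walk $u_1u_1'u_2u_2'\cdots u_ku_k'u_1$ in $R$ whose edges alternate between $M$ and $F$.
This walk never backtracks.
The girth of $R$ implies that $k\ge450$ and that $u_i$ and $u_j$ are at distance exactly $2|i-j|$ for $1\le i,j\le 90$.

\medskip\noindent\emph{Breaking the cycles.}
Consider the balls of radius $3$ around the sites and the balls of radius $2$ around the vertices of $Z$.
Each has diameter at most $6$, and any two are at distance at least $3$.
Call a vertex \emph{free} if it lies in none of them.
If five consecutive vertices among $u_1,\dots,u_{90}$ all failed to be free, then they would lie in a single ball.
This is impossible, as the first and last are at distance $8$.
Hence every cycle of $\Gamma$ has at least $18$ free vertices.

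The graph $R^2$ has maximum degree at most $9$.
By Theorem~\ref{haxell}, we can choose one free vertex from each cycle of $\Gamma$ so that the chosen vertices are pairwise at distance at least $3$.
Change their symbols to zero.
A free vertex is not fixed, and it is at distance at least $3$ from every vertex that already had symbol zero.
So (S1) and (S3) still hold, and what remains of $\Gamma$ is a forest.

Give color $0$ to the vertices of $R$ with symbol zero, and color each tree of this forest properly with the two colors of its symbol.
The result is a good coloring of $R$.
The edges between $W$ and $R$ form a matching, so by (S1) its union with the coloring of $W$ is a good coloring of $G$.
\end{proof}

We need one more known result, a standard form of Wagner's theorem~\cite{Wagner}.
A $3$-connected nonplanar graph with no $K_5$ minor either is $V_8$ or has three vertices whose deletion leaves at least three components.

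\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ contains a basic obstruction, then $\chi(G^2)\ge8$ by Lemma~\ref{subdivision}.
Suppose that it contains none, and let $G[W]$ be its core.

We first check that $G[W]\in\mathcal C$.
Let $H$ be a nonplanar cyclically $4$-edge-connected cubic graph with no $K_5$ minor, and suppose that $H\ne V_8$.
By Wagner's theorem, deleting some three vertices of $H$ leaves at least three components.
At most nine edges meet these vertices, so there are exactly three components and exactly three edges leave each.
Each component is then a single vertex, and $H=K_{3,3}$.
Consequently every subcubic graph with no $K_5$ minor lies in $\mathcal C$.
By Theorem~\ref{class}, the core has a good coloring.

The set $W$ can be built by starting with the cycles in (C1) and repeatedly adding paths as in (C2).
Thus each vertex of $W$ has at least two neighbors in $W$, and so at most one outside.
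By (C2), no vertex outside $W$ has two neighbors in $W$.
So the edges leaving $W$ form a matching.
By (C1), the graph $G-W$ has no cycle of length at most $1000$.
By (C2), the outer ends of the edges leaving $W$ are pairwise at distance at least $999$ in $G-W$.
Theorem~\ref{extend} now extends the good coloring of the core to $G$.
\end{proof}

\section{Future work}\label{sec:future}

Both graphs in Proposition~\ref{examples} contain a subdivision of the Petersen graph.
So Theorem~\ref{class} becomes false if the Petersen graph is exempted in the definition of $\mathcal C$.
We know of no other examples of this kind, and we expect that there are few.

\begin{conj}
There is a finite set $\mathcal O$ of graphs such that a subcubic graph $G$ satisfies $\chi(G^2)\le7$ if and only if it has no subgraph in $\mathcal O$.
\end{conj}

The last paragraph of the proof of Theorem~\ref{main} shows that a subgraph-minimal subcubic graph with $\chi(G^2)>7$ equals its own core.
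The cases still open therefore have many short cycles or many short paths between them.
Large toroidal graphs with faces of bounded length are natural examples that our results do not cover.

\begin{conj}
For every surface there is an integer $w$ such that $\chi(G^2)\le7$ for every subcubic graph $G$ embedded in that surface with no noncontractible cycle shorter than $w$.
\end{conj}

We have not tried to optimize the constants $900$ and $1000$.
Lowering them would shrink the core and strengthen Theorem~\ref{main}.

\end{document}
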